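\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\toD}{\xrightarrow{\ D\ }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Li}{Li}

\title{Cells of Poisson hyperplane tessellations: Gaussian and non-Gaussian limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary Poisson hyperplane process cuts $\R^d$ into polytopes. Sums and averages of a functional over the cells in a ball of radius $r$ obey classical laws of large numbers. For $d\ge3$, their fluctuations have been understood only when the sum reduces to a $U$-statistic, which excludes the number of cells of a given combinatorial type.

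We prove a central limit theorem with Kolmogorov rate $r^{-1/2}$ for cell functionals of polynomial growth, in all dimensions and for all directional distributions, provided that an explicit first-order coefficient does not vanish. In the isotropic model this coefficient vanishes for the empirical mean of every functional that depends only on the shape of a cell, and we determine the next order.

In particular, for $d\ge3$ the proportion of simplices has fluctuations of order $1/r$ and a non-Gaussian limit. In the plane, the proportion of triangles has Gaussian fluctuations of order $\sqrt{\log r}/r$ around Miles' value $2-\pi^2/6$. We compute their variance and show that the joint asymptotic covariance matrix of the proportions of triangles, quadrilaterals, pentagons and so on has rank one.
\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small Primary: 60D05, 60F05. Secondary: 52A22, 60G55.}
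\paragraph{\small Keywords.}{\small Poisson hyperplane tessellation, typical cell, chaos expansion, non-central limit theorem, Kolmogorov distance}

\section{Introduction}

The tessellation of $\R^d$ by Poisson hyperplanes is one of the oldest models of stochastic geometry (see the monographs \cite{HS,SW}). The study of its cells goes back to Goudsmit \cite{Gou} and Miles \cite{Miles}. Miles described the typical cell through averages over the cells in a large disc, and he found that in the isotropic planar model the proportion of triangles tends to $2-\pi^2/6$. Such averages converge by the ergodic theorem \cite{Cow}. The subject of this paper is the size and the law of their deviation from the limit.

Let $\eta$ be a stationary Poisson hyperplane process, scaled to have surface area density one. Write $z(P)$ for the centroid of a polytope $P$ and $B_r$ for the ball of radius $r$ about the origin. For a translation invariant function $f$ of polytopes we consider
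\[
F_r(f)=\sum_{P\text{ cell of }\eta}f(P)\,\one\{z(P)\in B_r\}
\]
and the empirical mean $F_r(f)/F_r(1)$. For instance, $f$ can be the indicator of a combinatorial type, a face number or an intrinsic volume.

In the plane, Paroux \cite{Par} used the method of moments to prove central limit theorems for polygon counts and related quantities. For general $d$, Heinrich, Schmidt and Schmidt \cite{HSS} treated the intersection processes of $\eta$. These lead to $U$-statistics, for which there is now a quantitative theory \cite{Hei,RS,LPST}. In hyperbolic space the same $U$-statistics can have non-Gaussian limits. This line of work began in \cite{HHT}, continued in \cite{KRT,BHT}, and was completed by B\"uhler and Hug \cite{BH}.

Whether a polytope is a cell depends on all the other hyperplanes, so $F_r(f)$ is in general not a $U$-statistic. Moreover, two cells at distance $s$ share a hyperplane with probability of order $1/s$, which rules out the usual mixing and stabilization theorems. To our knowledge, no limit law has been available for the number of simplices, or for general $f$, when $d\ge3$. For the proportion of simplices, even the order of the fluctuations appears to have been unknown in every dimension. We will see that a central limit theorem at the usual scale is degenerate for this proportion, already in the plane.

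\medskip

We determine these limit laws. To each $f$ we attach a function $g_1$ of one direction and a function $g_2$ of two directions, see \eqref{eq:g}. If $g_1\neq0$, then $F_r(f)$ has variance of order $r^{2d-1}$ and is asymptotically normal, with Kolmogorov rate $r^{-1/2}$ (Theorems \ref{thm:first} and \ref{thm:rate}). If $g_1=0$, the fluctuations are smaller and we describe them through $g_2$ (Theorems \ref{thm:second} and \ref{thm:plane}). In the isotropic model, the empirical mean of every similarity invariant $f$ belongs to the second case.

For the proportion $p_r$ of simplices, with limit $p$, we verify that the second order does not degenerate (Theorem \ref{thm:simplex}). If $d\ge3$, then
\[
r\,(p_r-p)\toD\sum_{j\ge1}\beta_j(\xi_j^2-1),
\]
where the $\xi_j$ are independent standard normal variables and the $\beta_j$ are not all zero. If $d=2$, then
\[
\frac{r}{\sqrt{\log r}}\Big(p_r-2+\frac{\pi^2}6\Big)\toD\mathcal N(0,\sigma^2),\qquad
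\sigma=\pi\Big(\pi^2+18\log2-12\log^22-\frac{33}2\Big)\approx0.254 .
\]

\medskip

Our starting point is the idea of \cite{BH}. There the lowest term of the Wiener--It\^o expansion is recognized as a constant multiple of the centred total volume of the flats, and the other terms are shown to be of smaller order. The limit law and the rank of the covariance matrix then follow at once. (For euclidean $U$-statistics, the dominance of the first projection goes back to \cite{HSS}.) For cells the expansion is infinite and its kernels are not explicit. We show that nevertheless
\begin{equation}\label{eq:key}
F_r(f)-\E F_r(f)=I_1(g_1A_r)+\tfrac12I_2(g_2A_r)+\text{remainder},
\end{equation}
where $A_r$ is, up to a Jacobian, the volume in $B_r$ of one hyperplane or of the intersection of two. In the plane the second kernel needs a cutoff. The whole tail of the expansion is controlled by a single observation: a cell contributes to the $q$-th difference operator only if all $q$ added hyperplanes hit it.

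Infinite chaos expansions have been used for additive functionals of Poisson cylinders in \cite{BST}. Nelson \cite{Nel} recently obtained second-chaos limits for a signed functional of finite hyperplane arrangements, whose first projection vanishes by a sign symmetry. In our case the cancellation comes from scale invariance. Together with the planar logarithm, it resembles Berry's cancellation for nodal lines \cite{NPR}.

\medskip

Section \ref{sec:prelim} fixes notation. Section \ref{sec:comparison} compares $F_r(f)$ with the intersection processes and makes \eqref{eq:key} precise. The limit laws are derived in Section \ref{sec:limits} and the rate in Section \ref{sec:rate}. Section \ref{sec:simplices} contains the calculations for simplices, and Section \ref{sec:cov} treats several functionals jointly.

\section{Preliminaries}\label{sec:prelim}

Let $d\ge2$. We identify $(u,t)\in\Sp\times\R$ with the hyperplane $H(u,t)=\{x:\langle x,u\rangle=t\}$. Let $\varphi$ be an even probability measure on $\Sp$ that is not concentrated on a great subsphere, and let $\eta$ be a Poisson process with intensity measure $\mu=\varphi\otimes\mathrm{Leb}$. Up to a dilation, this is the general stationary Poisson hyperplane process with bounded cells. It is \emph{isotropic} if $\varphi$ is the uniform distribution, and densities of $\varphi$ always refer to the uniform distribution.

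If $w_K(u)$ is the width of a compact convex set $K$ in direction $u$, then the hyperplanes hitting $K$ have measure
\[
\Phi(K)=\int w_K\,\dd\varphi .
\]
We write $\theta=\theta(u,v)\in[0,\pi/2]$ for the angle between the lines $\R u$ and $\R v$, and $\kappa_j$ for the volume of the $j$-dimensional unit ball.

For a $d$-polytope $P$, let $\ell(P)$ be $1+\diam P$ plus the number of facets of $P$. A function $f$ is \emph{admissible} if it is measurable, translation invariant and satisfies $|f|\le C\ell^k$ for some $C$ and $k$. All functions $f$ below are admissible, and we abbreviate $F_r=F_r(f)$. We assume $r\ge2$ throughout. The constants in $\lesssim$ may depend on $d$, $\varphi$, $f$ and on fixed exponents, but not on $r$ or on any hyperplanes.

\begin{lemma}\label{lem:mom}
For every $k$, the sum of $\ell(P)^k$ over all cells $P$ that meet $B_2$ has finite moments of all orders.
\end{lemma}

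\begin{proof}
By compactness, there are $\delta>0$ and finitely many sets $U_j\subset\Sp$ with $\varphi(U_j)>0$ that have the following property: for each unit vector $v$ there is a $j$ with $\langle u,v\rangle\ge\delta$ for all $u\in U_j$. Let $R$ be the least integer such that $\eta$ has a point in every set $U_j\times(2,R]$. Then $R$ has an exponential tail, and all cells that meet $B_2$ lie in $B_{R/\delta}$.

Let $N$ be the number of hyperplanes hitting $B_{R/\delta}$. Splitting according to the value of $R$ and applying the Cauchy--Schwarz inequality shows that $N$ has all moments. There are at most $(1+N)^d$ cells in question, and each has at most $N$ facets.
\end{proof}

By stationarity there is a finite measure $\Q$ on the polytopes with centroid $0$ such that
\begin{equation}\label{eq:campbell}
\E\sum_{P\text{ cell}}h(P)=\iint h(P+x)\,\dd x\,\Q(\dd P)
\end{equation}
for all measurable $h\ge0$, see \cite[Sec.~4.1]{SW}. Lemma \ref{lem:mom} gives $\int\ell^k\,\dd\Q<\infty$ for all $k$. Put $\lambda_f=\int f\,\dd\Q$ and $\lambda=\lambda_1$. Then $\E F_r=\lambda_f\kappa_dr^d$, and $\lambda_f/\lambda$ is the mean of $f$ at the typical cell.

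For a Poisson functional $Y$, let $D_HY=Y(\eta+\delta_H)-Y(\eta)$, let $D^q$ be the iterated difference operator, and let $T_qY=\E D^qY$. If $Y$ is square integrable, then \cite[Chap.~18]{LP}
\[
Y=\E Y+\sum_{q\ge1}\frac1{q!}I_q(T_qY),
\]
where the multiple integrals $I_q$ are orthogonal and $\E I_q(h)^2=q!\|h\|^2$ for symmetric $h$. Here and below, $\|\cdot\|$ is the norm of $L^2(\mu^q)$. Applying the expansion to $D^qY$ gives
\[
\int\E(D^qY)^2\,\dd\mu^q=\sum_{n\ge q}\frac{\|T_nY\|^2}{(n-q)!}.
\]
This yields the well-known higher-order Poincar\'e inequality (compare \cite{HP})
\begin{equation}\label{eq:poincare}
\E\Big(\sum_{n\ge q}\frac1{n!}I_n(T_nY)\Big)^2\le\int\E(D^qY)^2\,\dd\mu^q .
\end{equation}

\section{Comparison with intersection processes}\label{sec:comparison}

The argument in \cite{BH} rests on two facts about intersection processes. The variances of the finitely many chaos terms can be compared, and the Crofton formula identifies the first kernel exactly. In this section we establish substitutes for both facts.

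For $q\in\{1,2\}$ and linearly independent $u=(u_1,\dots,u_q)$, put $Ux=(\langle x,u_i\rangle)_{i\le q}$. Let $A_r(u,\cdot)$ be the density of the image under $U$ of Lebesgue measure on $B_r$. With $H_i=H(u_i,t_i)$, this means that
\[
A_r(u,t)=\mathcal H^{d-1}(B_r\cap H_1)\quad(q=1),\qquad
A_r(u,t)=\frac{\mathcal H^{d-2}(B_r\cap H_1\cap H_2)}{\sin\theta}\quad(q=2).
\]
Note that $A_r(u,t)=r^{d-q}A_1(u,t/r)$.

\subsection{Bounds on the chaos terms}

Given hyperplanes $H_1,\dots,H_q$ and $I\subset\{1,\dots,q\}$, let $P_I$ be the set of $d$-dimensional pieces into which the $H_i$ with $i\in I$ cut a polytope $P$. For a function $h$ of polytopes, put
\[
\Delta_{H_1,\dots,H_q}h(P)=\sum_I(-1)^{q-|I|}\sum_{K\in P_I}h(K).
\]
This sum vanishes unless every $H_i$ hits $P$. Adding hyperplanes only subdivides cells, so
\begin{equation}\label{eq:D}
D^q_{H_1,\dots,H_q}F_r=\sum_{P\text{ cell of }\eta}\Delta_{H_1,\dots,H_q}f_r(P),\qquad f_r=f\cdot\one\{z(\cdot)\in B_r\}.
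\end{equation}

Define
\[
\rho(x,H)=(1+\dist(x,H))^{-2},\qquad b_q(H_1,\dots,H_q)=\int_{B_r}\prod_{i=1}^q\rho(x,H_i)\,\dd x .
\]
Since $\int\rho(x,H(u,t))\,\dd t=2$, we have
\begin{equation}\label{eq:b}
b_2(H,H')\le b_1(H)\lesssim r^{d-1},\qquad\int b_2(H,\cdot)\,\dd\mu=2b_1(H),\qquad\int b_1\,\dd\mu\lesssim r^d .
\end{equation}
For fixed directions, the function $b_2$ of $t\in\R^2$ is the convolution of $A_r(u,\cdot)$ with a fixed integrable function. Hence
\begin{equation}\label{eq:b2}
\int_{\R^2}b_2\,\dd t\lesssim r^d,\qquad b_2\lesssim\frac{r^{d-2}}{\sin\theta}.
\end{equation}

\begin{lemma}\label{lem:D}
The variable $F_r$ has moments of all orders. For all $q,m\ge1$,
\[
\big(\E|D^q_{H_1,\dots,H_q}F_r|^m\big)^{1/m}\lesssim b_q(H_1,\dots,H_q).
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:mom} and stationarity. A cell $P$ that contributes to \eqref{eq:D} contains a point $y\in B_r$ and is hit by every $H_i$. Its contribution is $\lesssim\ell(P)^k$, because each piece $K$ satisfies $\ell(K)\le\ell(P)+q$.

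The points $x\in B_r$ with $|x-y|\le2$ form a set of volume at least $\kappa_d$. Each of them satisfies $\dist(x,H_i)\le2+\diam P$, and hence $1\lesssim\ell(P)^2\rho(x,H_i)$. It follows that
\[
|D^qF_r|\lesssim\int_{B_r}M(x)\prod_{i=1}^q\rho(x,H_i)\,\dd x,\qquad
M(x)=\sum_{P\cap(x+B_2)\ne\emptyset}\ell(P)^{k+2q}.
\]
The law of $M(x)$ does not depend on $x$. Minkowski's inequality and Lemma \ref{lem:mom} complete the proof.
\end{proof}

Let $W_{r,q}=\sum_{n\ge q}I_n(T_nF_r)/n!$ be the tail of the chaos expansion.

\begin{lemma}\label{lem:tail}
We have $\Var F_r\lesssim r^{2d-1}$. If $\varphi$ has no atoms, then $\E W_{r,2}^2=o(r^{2d-1})$. If $\varphi$ has a bounded density, then
\[
\E W_{r,q}^2\lesssim\begin{cases}r^{2d-q}&:\ q<d,\\ r^d\log r&:\ q=d,\\ r^d&:\ q>d.\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:poincare} and Lemma \ref{lem:D}, $\E W_{r,q}^2\lesssim\|b_q\|^2$. The first claim therefore follows from \eqref{eq:b}. By \eqref{eq:b} and \eqref{eq:b2},
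\[
r^{1-2d}\|b_2\|^2\lesssim\int\min\Big\{1,\frac1{r\sin\theta}\Big\}\,\dd\varphi^2 ,
\]
and this tends to zero when $\varphi$ has no atoms.

If $\varphi$ has a bounded density, then $\varphi\{u:|\langle u,e\rangle|\le\varepsilon\}\lesssim\varepsilon$ uniformly in the unit vector $e$. Therefore
\[
\int\rho(x,H)\rho(y,H)\,\mu(\dd H)\lesssim\int(1+|\langle u,x-y\rangle|)^{-2}\,\varphi(\dd u)\lesssim\frac1{1+|x-y|}.
\]
Fubini's theorem now gives $\|b_q\|^2\lesssim\int_{B_r}\int_{B_r}(1+|x-y|)^{-q}\,\dd x\,\dd y$, which has the stated order.
\end{proof}

\subsection{The first two kernels}

For $q\in\{1,2\}$ and $u\in(\Sp)^q$, define
\begin{equation}\label{eq:g}
g_q(u)=\int\!\!\int_{\R^q}\Delta_{H(u_1,s_1),\dots,H(u_q,s_q)}f(P)\,\dd s\,\Q(\dd P).
\end{equation}
The function $g_q$ is bounded, and it depends linearly on $f$.

\begin{lemma}\label{lem:conv}
For linearly independent $u$, there is a signed measure $\nu_u$ on $\R^q$ of total mass $g_q(u)$ such that
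\[
T_qF_r(u,\cdot)=A_r(u,\cdot)*\nu_u\quad\text{almost everywhere}
\]
for all $r$. Moreover, $\int(1+|y|)\,|\nu_u|(\dd y)\lesssim1$ uniformly in $u$.
\end{lemma}

\begin{proof}
For a bounded measurable function $h$ on $\R^q$, put
\[
\int h\,\dd\nu_u=\int\!\!\int_{\R^q}\sum_I(-1)^{q-|I|}\sum_{K\in P_I}f(K)\,h(s-Uz(K))\,\dd s\,\Q(\dd P),
\]
where the pieces are cut by the hyperplanes $H(u_i,s_i)$. Only those $s$ contribute for which all these hyperplanes hit $P$. Since $0\in P$, both $|s_i|$ and $|z(K)|$ are then at most $\diam P$. This proves the moment bound, and the total mass is $g_q(u)$ by definition.

Now insert \eqref{eq:D} into \eqref{eq:campbell}. The hyperplane $H(u_i,t_i)$ cuts $P+x$ in the same way as $H(u_i,s_i)$ cuts $P$, where $s=t-Ux$. Substituting first $t=s+Ux$ and then, for each piece, $x=x'-z(K)$, we obtain
\[
\int T_qF_r(u,t)\,h(t)\,\dd t=\int\!\!\int_{B_r}h(y+Ux')\,\dd x'\,\nu_u(\dd y).
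\]
This is the asserted convolution formula.
\end{proof}

\begin{lemma}\label{lem:kernels}
The following estimates hold. In (b) and (c), $\varphi$ is assumed to have a bounded density.
\begin{enumerate}
\item[(a)] $\|T_1F_r-g_1A_r\|^2\lesssim r^{2d-3}$ for $d\ge3$, and $\|T_1F_r-g_1A_r\|^2\lesssim r^2$ for $d=2$.
\item[(b)] If $d\ge3$, then $g_2A_1\in L^2(\mu^2)$ and $\|T_2F_r-g_2A_r\|^2=o(r^{2d-2})$.
\item[(c)] If $d=2$, then $\|T_2F_r-g_2A_r\one\{\sin\theta\ge1/r\}\|^2\lesssim r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|\cdot|_2$ for the norm of $L^2(\R^q)$. By Lemma \ref{lem:conv}, Minkowski's inequality and scaling,
\begin{equation}\label{eq:mink}
|T_qF_r(u,\cdot)-g_q(u)A_r(u,\cdot)|_2\le r^{d-q/2}\int|A_1(u,\cdot-y/r)-A_1(u,\cdot)|_2\,|\nu_u|(\dd y).
\end{equation}

(a) Here $A_1(u,t)=\kappa_{d-1}(1-t^2)_+^{(d-1)/2}$. This function is Lipschitz for $d\ge3$, and it has bounded variation for $d=2$. The integrand in \eqref{eq:mink} is thus $\lesssim|y|/r$ in the first case and $\lesssim(|y|/r)^{1/2}$ in the second.

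(b) We have $|A_1(u,\cdot)|_2^2\lesssim1/\sin\theta$, which is $\varphi^2$-integrable for $d\ge3$. For each $u$, the integral in \eqref{eq:mink} tends to zero by the continuity of translations in $L^2$. It is also $\lesssim|A_1(u,\cdot)|_2$, so dominated convergence applies.

(c) Now $A_1(u,t)=\one\{U^{-1}t\in B_1\}/\sin\theta$ and $|U^{-1}y|\lesssim|y|/\sin\theta$. Hence the square of the integrand in \eqref{eq:mink} is $\lesssim|y|/(r\sin^2\theta)$, and the square of the left side is $\lesssim r/\sin^2\theta$. Integration over $\{\sin\theta\ge1/r\}$ gives $O(r^2)$. The remaining directions have $\varphi^2$-measure $\lesssim1/r$. For them, Lemma \ref{lem:D}, \eqref{eq:b} and \eqref{eq:b2} give $|T_2F_r(u,\cdot)|_2^2\lesssim r^3$.
\end{proof}

The functions $g_q$ describe the response of $\lambda_f$ to a change of the intensity. Let $\lambda_f(a)$ denote the value of $\lambda_f$ for the intensity measure $a\mu$, where $a\ge1$. Derivatives at $a=1$ are taken from the right.

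\begin{lemma}\label{lem:scaling}
For $q\in\{1,2\}$ we have $\int g_q\,\dd\varphi^q=\lambda_f^{(q)}(1)$. If $f$ is homogeneous of degree $j$ under dilations, then $\lambda_f(a)=a^{d-j}\lambda_f$. If $\eta$ is isotropic and $f$ is invariant under isometries, then $g_1$ is the constant $\lambda_f'(1)$, and $g_2$ is a function $G(\theta)$ of the angle alone.
\end{lemma}

\begin{proof}
Let $\eta'$ be an independent Poisson process with intensity measure $\varepsilon\mu$, where $\varepsilon\in[0,1]$. Let $Y_P$ be the sum of $f$ over the pieces into which $\eta'$ cuts $P$. By superposition and \eqref{eq:campbell},
\[
\lambda_f(1+\varepsilon)=\int\E Y_P\,\Q(\dd P).
\]
The number $n$ of hyperplanes of $\eta'$ that hit $P$ is Poisson with mean $\varepsilon\Phi(P)$, and $|Y_P|\lesssim(1+n)^d(\ell(P)+n)^k$. Termwise differentiation of the Poisson series shows that the $q$-th derivative of $\E Y_P$ in $\varepsilon$ is $\int\E D^qY_P\,\dd\mu^q$. This is bounded by a constant times a power of $\ell(P)$, so we may differentiate under the $\Q$-integral. At $\varepsilon=0$ we obtain the integral of \eqref{eq:g}.

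The second claim holds because intensity $a\mu$ corresponds to a dilation by $1/a$. The third follows from the invariance of $\Q$ under orthogonal maps.
\end{proof}

\section{Identification of the limit laws}\label{sec:limits}

\subsection{First order}

Put $\alpha_d=\kappa_{d-1}^2\int_{-1}^1(1-t^2)^{d-1}\,\dd t$.

\begin{theorem}\label{thm:first}
Suppose that $\varphi$ has no atoms, and let $\sigma_f^2=\alpha_d\int g_1^2\,\dd\varphi$. As $r\to\infty$,
\[
\frac{\Var F_r}{r^{2d-1}}\to\sigma_f^2,\qquad\frac{F_r-\E F_r}{r^{d-1/2}}\toD\mathcal N(0,\sigma_f^2).
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:tail} and \ref{lem:kernels}(a),
\begin{equation}\label{eq:first}
F_r-\E F_r=I_1(g_1A_r)+W_r,\qquad\E W_r^2=o(r^{2d-1}).
\end{equation}
The image $\eta_r$ of $\eta$ under $(u,t)\mapsto(u,t/r)$ is a Poisson process with intensity measure $r\mu$. The term $I_1(g_1A_r)$ equals $r^{d-1}$ times the centred sum of the bounded function $g_1A_1$ over $\eta_r$. This sum is a centred compound Poisson variable with variance $r\sigma_f^2$. The classical central limit theorem and Slutsky's lemma give the result.
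\end{proof}

\begin{remark}\label{rem:pos}
If $f$ is homogeneous of degree $j\ne d$ and $\lambda_f\ne0$, then $\int g_1\,\dd\varphi=(d-j)\lambda_f\ne0$, so $\sigma_f>0$. This covers the number of cells of any combinatorial type that has positive density. In the isotropic, isometry invariant case, the main term in \eqref{eq:first} is $\lambda_f'(1)$ times the centred surface area of the hyperplanes in $B_r$, in direct analogy with \cite{BH}.
\end{remark}

\subsection{Second order}

Let $I_2^{\mathrm G}$ denote the double integral with respect to Gaussian white noise with control measure $\mu$.

\begin{theorem}\label{thm:second}
Let $d\ge3$. Suppose that $\varphi$ has a bounded density and that $g_1=0$ holds $\varphi$-almost everywhere. As $r\to\infty$,
\[
\frac{\Var F_r}{r^{2d-2}}\to\frac12\|g_2A_1\|^2,\qquad
\frac{F_r-\E F_r}{r^{d-1}}\toD Z_f:=\frac12I_2^{\mathrm G}(g_2A_1).
\]
Unless $g_2=0$ holds $\varphi^2$-almost everywhere, $Z_f$ is nondegenerate and not Gaussian.
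\end{theorem}

\begin{proof}
Lemma \ref{lem:tail} with $q=3$ and parts (a) and (b) of Lemma \ref{lem:kernels} give
\[
F_r-\E F_r=\tfrac12I_2(g_2A_r)+W_r,\qquad\E W_r^2=o(r^{2d-2}).
\]
Moreover $I_2(g_2A_r)=r^{d-2}I_2^{\eta_r}(g_2A_1)$, where the last integral is taken with respect to $\eta_r$. This proves the claim about the variance.

For every symmetric $h\in L^2(\mu^2)$ we have $r^{-1}I_2^{\eta_r}(h)\toD I_2^{\mathrm G}(h)$, as in \cite{DM}. Indeed, both sides have variance $2\|h\|^2$, so it suffices to consider a dense set of kernels. For linear combinations of symmetrized indicators of products of two disjoint sets of finite measure, the claim follows from the multivariate central limit theorem.

Finally, $Z_f$ has the law of $\sum_j\beta_j(\xi_j^2-1)$, where the $\beta_j$ are the eigenvalues of the Hilbert--Schmidt operator with kernel $g_2A_1/2$. Its fourth cumulant is $48\sum_j\beta_j^4$, which is positive unless the kernel vanishes.
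\end{proof}

In the plane, nearly parallel pairs of lines make $\|A_1\|$ infinite. We put
\[
v_r=\frac\pi2\int_{\{\sin\theta\ge1/r\}}\frac{g_2^2}{\sin\theta}\,\dd\varphi^2 .
\]
If $\eta$ is isotropic and $g_2=G(\theta)$ has a limit $G(0)$ as $\theta\downarrow0$, then
\begin{equation}\label{eq:vr}
v_r=\int_{\arcsin(1/r)}^{\pi/2}\frac{G(\theta)^2}{\sin\theta}\,\dd\theta=\big(G(0)^2+o(1)\big)\log r .
\end{equation}

\begin{theorem}\label{thm:plane}
Let $d=2$. Suppose that $\varphi$ has a bounded density and that $g_1=0$ holds $\varphi$-almost everywhere. Then
\[
\Var F_r=r^2\big(v_r+O(1+\sqrt{v_r})\big).
\]
If $v_r\to\infty$, then $(F_r-\E F_r)/(r\sqrt{v_r})\toD\mathcal N(0,1)$.
\end{theorem}

\begin{proof}
Put $h=T_2F_r$. By Lemmas \ref{lem:tail} and \ref{lem:kernels}(a), the chaos terms other than $I_2(h)/2$ have total variance $O(r^2)$. Since $\int A_r(u,t)^2\,\dd t=\pi r^2/\sin\theta$, Lemma \ref{lem:kernels}(c) gives $\|h\|=r\sqrt{2v_r}+O(r)$. This proves the variance formula.

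We use the central limit theorem for double Poisson integrals \cite{PT,PSTU}. It states that $I_2(h)/(\sqrt2\|h\|)\toD\mathcal N(0,1)$ if the three quantities
\[
\int h^4\,\dd\mu^2,\qquad
\int\Big(\int h(H,\cdot)^2\,\dd\mu\Big)^2\mu(\dd H),\qquad
\iint\Big(\int h(H,\cdot)h(H',\cdot)\,\dd\mu\Big)^2\mu(\dd H)\mu(\dd H')
\]
are $o(\|h\|^4)$, and if $H\mapsto(\int h(H,\cdot)^4\,\dd\mu)^{1/2}$ is integrable for each $r$.

By Lemma \ref{lem:D} and \eqref{eq:b}, the last function is $\lesssim b_1^2$, so it is integrable. The same estimates give $|h|\lesssim r$ and $\int|h(H,\cdot)|\,\dd\mu\lesssim r$. Hence the first two quantities are $\lesssim r^2\|h\|^2$. By Schur's test, the operator with kernel $h$ has norm $\lesssim r$, so the third quantity is also $\lesssim r^2\|h\|^2$. If $v_r\to\infty$, then $r^2=o(\|h\|^2)$, and the claim follows.
\end{proof}

\subsection{Empirical means}

\begin{corollary}\label{cor:means}
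Let $\bar f=f-\lambda_f/\lambda$. Then $\E F_r(\bar f)=0$ and
\[
\frac{F_r(f)}{F_r(1)}-\frac{\lambda_f}\lambda=\big(1+o_{\mathbb P}(1)\big)\frac{F_r(\bar f)}{\lambda\kappa_dr^d}.
\]
If $\eta$ is isotropic and $f$ is invariant under similarities, then $\bar f$ has $g_1=0$. In that case Theorem \ref{thm:second} or Theorem \ref{thm:plane} applies to $F_r(\bar f)$.
\end{corollary}

\begin{proof}
The left side equals $F_r(\bar f)/F_r(1)$, and $F_r(1)/(\lambda\kappa_dr^d)\to1$ in probability by Lemma \ref{lem:tail}. In the invariant case $\bar f$ is homogeneous of degree zero and $\lambda_{\bar f}=0$. Lemma \ref{lem:scaling} therefore gives $g_1=d\,\lambda_{\bar f}=0$.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

We next quantify the first-order limit theorem. In this section $\varphi$ may have atoms. We write $d_K$ for the Kolmogorov distance and $\xi$ for a standard normal variable.

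\begin{theorem}\label{thm:rate}
If $\int g_1^2\,\dd\varphi>0$, then for large $r$ the variance of $F_r$ is of exact order $r^{2d-1}$, and
\[
d_K\Big(\frac{F_r-\E F_r}{\sqrt{\Var F_r}},\xi\Big)\lesssim r^{-1/2}.
\]
\end{theorem}

The proof uses the second-order Poincar\'e inequality of Last, Peccati and Schulte. The form below follows from \cite[Thm.~1.2]{LPS}, the fourth moment bound in \cite[Sec.~4]{LPS} and H\"older's inequality.

\begin{theorem}[\cite{LPS}]\label{thm:LPS}
Let $Y$ be a Poisson functional with mean $0$ and variance $1$. Put $a(x)=(\E(D_xY)^4)^{1/4}$ and $b(x,y)=(\E(D^2_{x,y}Y)^4)^{1/4}$, and assume that $a\in L^2(\mu)$. With an absolute constant $C$, we have $\E Y^4\le C\big(1+(\int a^2\,\dd\mu)^2+\int a^4\,\dd\mu\big)$ and
\begin{align*}
C^{-1}d_K(Y,\xi)\le{}&\Big(\int\Big(\int\big(a(x)+b(x,y)\big)b(x,y)\,\mu(\dd x)\Big)^2\mu(\dd y)\Big)^{1/2}
+\big(1+(\E Y^4)^{1/4}\big)\int a^3\,\dd\mu\\
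&+\Big(\int a^4\,\dd\mu\Big)^{1/2}
+\Big(\iint\big(a(x)^2+b(x,y)^2\big)b(x,y)^2\,\mu(\dd x)\mu(\dd y)\Big)^{1/2}.
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Lemma \ref{lem:kernels}(a) gives $\Var F_r\ge\|T_1F_r\|^2\gtrsim r^{2d-1}$ for large $r$. The matching upper bound is in Lemma \ref{lem:tail}.

Let $Y$ be the standardization of $F_r$, and put $\tilde a=r^{1/2-d}b_1$. By Lemma \ref{lem:D} and \eqref{eq:b},\[
a\lesssim\tilde a\lesssim r^{-1/2},\qquad b\lesssim r^{-1/2},\qquad
\int b(x,y)\,\mu(\dd x)\lesssim\tilde a(y),\qquad\int\tilde a\,\dd\mu\lesssim r^{1/2}.
\]
Hence $\int\tilde a^j\,\dd\mu\lesssim r^{1-j/2}$ for $j\ge1$, and $\E Y^4\lesssim1$. In the bound of Theorem \ref{thm:LPS}, the square of the first term is $\lesssim r^{-1}\int\tilde a^2\,\dd\mu\lesssim r^{-1}$. The second and third terms are $\lesssim r^{-1/2}$. The square of the last term is $\lesssim r^{-3/2}\int\tilde a\,\dd\mu\lesssim r^{-1}$.
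\end{proof}

\section{Explicit calculations for simplices}\label{sec:simplices}

Throughout this section $\eta$ is isotropic. Let $S$ be the indicator of the simplices, let $p=\lambda_S/\lambda$, and let $p_r=F_r(S)/F_r(1)$. We write $G(\theta)$ for the function $g_2$ that belongs to $S-p$.

\begin{theorem}\label{thm:simplex}
If $d\ge3$, then $r(p_r-p)\toD Z_{S-p}/(\lambda\kappa_d)$, and this limit is nondegenerate and not Gaussian. If $d=2$, then $p=2-\pi^2/6$ and
\[
\frac{r\,(p_r-p)}{\sqrt{\log r}}\toD\mathcal N(0,\sigma^2),\qquad
\sigma=\pi\Big(\pi^2+18\log2-12\log^22-\frac{33}2\Big).
\]
\end{theorem}

Both statements depend on the behaviour of $G$ at small angles. For $d\ge3$ we show that $G$ has a kink at $0$, and for $d=2$ we compute $G(0)$.

\subsection{A formula for $G$}

Let $u_0,\dots,u_d$ be vectors, not necessarily of unit length, any $d$ of which are linearly independent. Put $a_i=(-1)^i\det(u_j:j\ne i)$, so that $\sum_ia_iu_i=0$. Up to translation, the simplex bounded by the hyperplanes $\{\langle x,u_i\rangle=t_i\}$ depends only on $s=\sum_ia_it_i$. It equals $sT$, where $T=T(u_0,\dots,u_d)$ is the simplex obtained for $s=1$. We only use widths, so we do not distinguish $T$ from $-T$ or from its translates. The following facts are immediate from the definition.
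\begin{enumerate}
\item[(T1)] The height of $T$ over its $i$-th facet is $1/(|a_i||u_i|)$.
\item[(T2)] Multiplying one of the $u_i$ by $c>0$ divides $T$ by $c$.
\item[(T3)] Let $u$ be a unit vector, and let a prime denote projection onto $u^\perp$. The facet of $T(u,u_1,\dots,u_d)$ with normal $u$ is the simplex $T(u_1',\dots,u_d')$, formed within $u^\perp$.
\end{enumerate}
By isotropy, $\Phi(K)\gtrsim\diam K$ for every compact convex set $K$. Together with (T1), this shows that $1/\Phi(T)$ is bounded when all $|u_i|\le1$, also for the simplices formed within $u^\perp$.

The passage from $(t_0,\dots,t_d)$ to the centroid and $s$ has Jacobian one. Indeed, if $e\in\R^{d+1}$ satisfies $\sum_ia_ie_i=1$, then the map $(x,s)\mapsto(\langle x,u_i\rangle+se_i)_i$ has determinant $\pm1$. The simplex $sT$ is missed by $\eta$ with probability $e^{-|s|\Phi(T)}$, and
\begin{equation}\label{eq:gamma}
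\int_\R|s|^je^{-|s|\Phi(T)}\,\dd s=\frac{2\,j!}{\Phi(T)^{j+1}}.
\end{equation}
As in the complementary theorem (see \cite{BCR}), the multivariate Mecke formula now gives
\begin{equation}\label{eq:lambdaS}
\lambda_S=\frac2{(d+1)!}\int\frac{\dd\varphi^{d+1}}{\Phi(T)}=\frac2{(d+1)!}\int\frac{\dd\varphi^d}{\Phi(T_u)},
\end{equation}
where $T_u=T(u,u_1,\dots,u_d)$ for an arbitrary unit vector $u$. We also write $T_{u,v}=T(u,v,u_1,\dots,u_{d-1})$ and $\tau_d=\int\sin\theta(u,v)\,\varphi(\dd v)$.

\begin{lemma}\label{lem:G}
For unit vectors $u,v$ with $\theta=\theta(u,v)>0$,
\begin{align}\label{eq:G}
G(\theta)={}&\frac4{(d+1)!}\int\frac{w_T(u)w_T(v)}{\Phi(T)^3}\,\dd\varphi^{d+1}
-\frac4{d!}\int\frac{w_{T_u}(v)}{\Phi(T_u)^2}\,\dd\varphi^d\notag\\
&+\frac2{(d-1)!}\int\frac{\dd\varphi^{d-1}}{\Phi(T_{u,v})}
-\frac{d(d-1)\lambda_S}{\tau_d}\sin\theta .
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conv}, $\kappa_dr^dg_2(u,v)$ is the integral of $T_2F_r(H,H')$ over all positions of the hyperplanes $H$ and $H'$ with normals $u$ and $v$.

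Take $f=S$, and consider a simplex with centroid in $B_r$ that is bounded by $d+1$ hyperplanes of $\eta+\delta_H+\delta_{H'}$. It contributes to $D^2_{H,H'}F_r$ only if no further hyperplane of $\eta$ hits it. In that case its contribution is as follows.
\begin{itemize}
\item If neither $H$ nor $H'$ carries a facet, it is $1$ when both hit the simplex and $0$ otherwise.
\item If exactly one of them carries a facet, it is $-1$ when the other hits the simplex and $0$ otherwise.
\item If both carry facets, it is $1$.
\end{itemize}
The positions of a hyperplane with normal $v$ that hit $sT$ form an interval of length $|s|w_T(v)$. The Mecke formula and \eqref{eq:gamma} with $j=2,1,0$ thus give the first three terms of \eqref{eq:G}. The two contributions in the middle case are equal by isotropy.

For $f=1$, the value of $\Delta_{H,H'}f(P)$ is the indicator that $H\cap H'$ meets the interior of $P$. Hence $g_2(u,v)$ is $\sin\theta$ times the $\Q$-integral of the area of the projection of $P$ onto the span of $u$ and $v$. By isotropy this integral is a constant, and by Lemma \ref{lem:scaling} the constant equals $d(d-1)\lambda/\tau_d$. Multiplication by $-p$ gives the last term.
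\end{proof}

For $d=2$ the constant in the last step is $\int\mathrm{area}\,\dd\Q=1$, and $\tau_2=2/\pi$. This recovers the known value $\lambda=1/\pi$. In every dimension we define $G(0)$ as the sum of the first two terms of \eqref{eq:G} at $v=u$.

\begin{proposition}\label{prop:kink}
For every $d\ge2$, the function $G$ has a finite right derivative at $0$, and
\[
G'(0)\ge\frac{(d-1)\lambda_S}{\tau_d}>0 .
\]
\end{proposition}

\begin{proof}
Write $v=u\cos\theta+e\sin\theta$ with a unit vector $e\in u^\perp$. None of the integrals in \eqref{eq:G} depends on $e$. We consider the terms in turn.

By isotropy, the first term differs from its value at $\theta=0$ by a constant times
\[
\int\frac{(w_T(u)-w_T(v))^2}{\Phi(T)^3}\,\dd\varphi^{d+1}.
\]
Since $|w_T(u)-w_T(v)|\le\theta\diam T\lesssim\theta\,\Phi(T)$, this is $O(\theta^2)$.

For the second term, let $T'$ be the facet of $T_u$ with normal $u$, and let $y$ be the opposite vertex. We may assume that $y$ lies on the side to which $u$ points. The right derivative of $w_{T_u}(v)$ at $\theta=0$ is then $\langle y,e\rangle-\min_{x\in T'}\langle x,e\rangle$. Its mean over $e$ and $-e$ is $w_{T'}(e)/2$, and the mean of $w_{T'}(e)$ over all $e$ is $\Phi(T')/\tau_d$. The difference quotients are bounded by $\diam T_u$, so dominated convergence applies. Using $\Phi(T')\le\Phi(T_u)$ and \eqref{eq:lambdaS}, we find that the second term has derivative
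\[
-\frac2{d!\,\tau_d}\int\frac{\Phi(T')}{\Phi(T_u)^2}\,\dd\varphi^d\ \ge\ -\frac{(d+1)\lambda_S}{\tau_d}.
\]

For the third term, put $T^e=T(e,u_1',\dots,u_{d-1}')$. By (T2) and (T3), the facet of $T_{u,v}$ with normal $u$ is $T^e/\sin\theta$. The remaining vertex is joined to this facet by an edge orthogonal to $u_1,\dots,u_{d-1}$. By (T1), the length of this edge stays bounded as $\theta\downarrow0$, for almost all $u_1,\dots,u_{d-1}$. Hence
\[
\sin\theta\,\Phi(T_{u,v})\ge\Phi(T^e)\qquad\text{and}\qquad\sin\theta\,\Phi(T_{u,v})\to\Phi(T^e).
\]
By dominated convergence, the third term tends to $0$ and has derivative
\[
\frac2{(d-1)!}\int\frac{\dd\varphi^{d-1}}{\Phi(T^e)}
=\frac2{(d-1)!\,\tau_d}\int\frac{\dd\varphi^d}{\Phi(T')}
\ \ge\ \frac{d(d+1)\lambda_S}{\tau_d}.
\]
The equality follows from (T2), isotropy and $\int|u_1'|\,\varphi(\dd u_1)=\tau_d$. The inequality again uses $\Phi(T')\le\Phi(T_u)$ and \eqref{eq:lambdaS}.

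Adding the derivative of the fourth term, we obtain
\[
\frac{\tau_d\,G'(0)}{\lambda_S}\ge-(d+1)+d(d+1)-d(d-1)=d-1.\qedhere
\]
\end{proof}

\subsection{The planar constant}

\begin{lemma}\label{lem:const}
If $d=2$, then $p=2-\pi^2/6$ and
\[
G(0)=\pi\Big(\frac{33}2-\pi^2-18\log2+12\log^22\Big)\approx-0.254 .
\]
\end{lemma}

\begin{proof}
Under $\varphi^3$, the angles $\alpha,\beta,\gamma$ of $T$ are uniformly distributed subject to $\alpha+\beta+\gamma=\pi$. Write
\[
\alpha=y+x,\qquad\beta=y-x,\qquad\gamma=\pi-2y .
\]
Then $(x,y)$ has density $4/\pi^2$ on $\{|x|<y<\pi/2\}$. Put $c=\cos y$, $s=\sin y$ and $L=-\log c$.

By (T1), the side opposite $\gamma$ has length $1/(\sin\alpha\sin\beta)=1/(\cos^2x-c^2)$, and the height over it is $1/\sin\gamma=1/(2sc)$. Since $\Phi$ is the perimeter divided by $\pi$,
\[
\frac1{\Phi(T)}=2\pi\sin\frac\alpha2\sin\frac\beta2\sin\frac\gamma2=\pi c\,(\cos x-c).
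\]
Inserting this into \eqref{eq:lambdaS} gives $\lambda_S=2/\pi-\pi/6$. As $\lambda=1/\pi$, we obtain Miles' value of $p$.

Write $G(0)=J_1-J_2$ for the two terms in \eqref{eq:G}. In the second, $w_{T_u}(u)$ is a height of the triangle. With $\int_0^{\pi/2}y\cot y\,\dd y=\frac\pi2\log2$, we get
\[
J_2=4\int_0^{\pi/2}\frac cs\int_{-y}^y(\cos x-c)^2\,\dd x\,\dd y
=4\int_0^{\pi/2}\frac cs\big(y(1+2c^2)-3sc\big)\,\dd y=6\pi\log2-4\pi .
\]

In $J_1$ we may average $w_T(u)^2$ over $u$. The side opposite $\gamma$ realizes the width when the angle $\vartheta$ between this side and $u$ lies in $[\alpha-\pi/2,\pi/2-\beta]$. The integral of $\cos^2\vartheta$ over this interval is $(\gamma+\sin\gamma\cos2x)/2$. The three sides contribute equally after integration over the angles, so
\[
J_1=4\int_0^{\pi/2}c^3\big((\pi-2y)R_0+2scR_1\big)\,\dd y,\qquad
R_j=\int_{-y}^y\frac{\cos x-c}{(\cos x+c)^2}\cos(2jx)\,\dd x .
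\]
From
\[
\int_{-y}^y\frac{\dd x}{\cos x+c}=\frac{2L}s,\qquad
\int_{-y}^y\frac{\dd x}{(\cos x+c)^2}=\frac1{sc}-\frac{2cL}{s^3}
\]
we obtain
\[
R_0=\frac{2(L-1)}s+\frac{4c^2L}{s^3},\qquad R_1=4s-12cy+\frac{16c^2L}s+(2c^2-1)R_0 .
\]
The primitive of $c^3R_0$ that vanishes at $y=0$ is
\[
V=1+\tfrac32s^2+L\big(1+s^2-2s^{-2}\big)-\tfrac32\Li_2(s^2).
\]
Furthermore,
\[
2sc^4R_1=8s^2c^4-24ysc^5-8c^6+4c^4+L\big(24c^6-12c^4-8c^2-8+8s^{-2}\big).
\]
We use the following standard integrals over $(0,\pi/2)$:
\[
\int\frac L{s^2}=\frac\pi2,\qquad
\int\Li_2(s^2)=\frac{\pi^3}{12}-\pi\log^22,\qquad
\int Lc^{2n}=\Big(\log2+\sum_{j=1}^{2n}\frac{(-1)^j}j\Big)\int c^{2n}.
\]
Together with an integration by parts, they give
\[
\int(\pi-2y)c^3R_0=2\int V=\frac{3\pi}2\Big(\log2+2\log^22-\frac{\pi^2}6\Big),\qquad
\int2sc^4R_1=\pi\Big(\frac{25}8-\frac92\log2\Big).
\]
Therefore $J_1=\pi\big(\frac{25}2-\pi^2-12\log2+12\log^22\big)$, and the lemma follows.
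\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
By Corollary \ref{cor:means}, the function $S-p$ has $g_1=0$. Proposition \ref{prop:kink} implies that $G$ has no zero on some interval $(0,\theta_0)$. This follows from continuity at $0$ if $G(0)\ne0$, and from $G'(0)>0$ otherwise. For $d\ge3$, the claim is now a consequence of Theorem \ref{thm:second} and Corollary \ref{cor:means}.

For $d=2$, equation \eqref{eq:vr} and Lemma \ref{lem:const} give $v_r\sim\sigma^2\log r$ with $\sigma=-G(0)>0$. Since $\lambda\kappa_2=1$, Theorem \ref{thm:plane} and Corollary \ref{cor:means} complete the proof.
\end{proof}

\section{Covariance matrices}\label{sec:cov}

Let $\Sigma_r$ be the covariance matrix of $(F_r(f_1),\dots,F_r(f_m))$, and let $g_q^i$ be the functions \eqref{eq:g} for $f_i$.

\begin{proposition}\label{prop:cov}
As $r\to\infty$, the following statements hold.
\begin{enumerate}
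\item[(a)] If $\varphi$ has no atoms, then $r^{1-2d}\Sigma_r\to\alpha_d\big(\int g_1^ig_1^j\,\dd\varphi\big)_{i,j}$. If $\eta$ is isotropic and the $f_i$ are isometry invariant, this matrix has rank at most one.
\item[(b)] If $d\ge3$, $\varphi$ has a bounded density and all $g_1^i$ vanish, then $r^{2-2d}\Sigma_r\to\frac12\big(\int g_2^ig_2^jA_1^2\,\dd\mu^2\big)_{i,j}$. The rank of this matrix is the dimension of the span of the $g_2^i$ in $L^2(\varphi^2)$.
\item[(c)] Let $d=2$ and let $\eta$ be isotropic. Let $f_i$ be the indicator of the polygons with $i+2$ vertices, minus its mean at the typical cell. Then $\Sigma_r/(r^2\log r)$ converges to a matrix of rank exactly one.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (a) and (b) follow by polarization from Theorems \ref{thm:first} and \ref{thm:second} and from Lemma \ref{lem:scaling}.

For (c), all $g_1^i$ vanish by Corollary \ref{cor:means}. Write $g_2^i=G_i(\theta)$. Fix a polygon $P$ and a direction $u$. For almost all $(s,s')$, the lines $H(u,s)$ and $H(u,s')$ are distinct and avoid the vertices of $P$. A small rotation of the second line then changes none of the vertex numbers of the pieces. Dominated convergence in \eqref{eq:g} shows that $G_i$ has a limit $G_i(0)$ as $\theta\downarrow0$.

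By \eqref{eq:vr}, Theorem \ref{thm:plane} and polarization, the limit matrix is $(G_i(0)G_j(0))_{i,j}$. It is not zero, because $G_1(0)\ne0$ by Lemma \ref{lem:const}.
\end{proof}

By part (c), the deviation of the proportion of triangles determines, to leading order, the deviation of the proportion of $k$-gons for each fixed $k$.

\begin{remark}
Some cases are not covered. If $g_1=0$ and, in addition, $g_2=0$ (for $d\ge3$) or $v_r$ is bounded (for $d=2$), then our results give only upper bounds on the variance. We have verified for simplices that this further cancellation does not occur, but we have not done so for each of the other combinatorial types. We also give no rates in Theorems \ref{thm:second} and \ref{thm:plane}.
\end{remark}

\end{document}
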